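\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A Polynomial Recursion for the Genus Expansion of\\ Random Matrices with Cubic Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Ercolani and Pierce on the generating functions $e_g$ of trivalent maps of genus $g$, including their closed forms for $e_0$, $e_1$ and $e_2$. Integration by parts yields one scalar differential equation for the free energy. In a suitable variable this equation is an explicit recursion for polynomials, and the results are read off from it. No continuum limit is taken, and no constant of integration is fixed by counting maps. The argument also verifies a hypothesis that the original theorem had to assume, and it recovers the rationality of $e_g$ for all $g\ge2$.
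\end{abstract}

\noindent{\bf Key words.} random matrices, orthogonal polynomials, string equations, Painlev\'e II, map enumeration

\smallskip
\noindent{\bf Subject classifications.} 05C30, 34M55, 60B20

\section{Introduction}\label{sec:1}

We consider $n\times n$ Hermitian matrices $M$ with the weight
\begin{equation}
\exp\{-N\Tr V(M)\}\,dM,\qquad V(\lambda)=r\lambda+\tfrac12\lambda^2+t\lambda^3 ,
\end{equation}
where $N$ is a positive integer. The partition function, divided by its value at $r=t=0$, is the {\it tau function}
\begin{equation}\label{tau}
\tau^2_{n,N}(r,t)=\mathbb{E}\exp\{-N\Tr(rM+tM^3)\}.
\end{equation}
Here $\mathbb E$ refers to the Gaussian density proportional to $\exp\{-N\Tr M^2/2\}$. The exponential in (\ref{tau}) is expanded in $r$ and $t$ and averaged term by term, so $\tau^2_{n,N}$ is a formal power series.

The link with enumeration is the classical Wick expansion \cite{BIZ}. Take $k$ univalent and $m$ trivalent vertices with labelled, cyclically ordered half-edges. Let $\kappa_g(k,m)$ be the number of pairings of the half-edges that produce a connected map of genus $g$. Then, with $x=n/N$,
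\begin{equation}\label{wick}
\log\tau^2_{n,N}=\sum_{g\ge0}n^{2-2g}e_g(x^{-1/2}r,x^{1/2}t),\qquad
e_g(r,t)=\sum_{k+m>0}\kappa_g(k,m)\frac{(-r)^k(-t)^m}{k!\,m!}.
\end{equation}
For such a map $k+m$ is even, and by Euler's formula the number of faces is
\begin{equation}\label{faces}
p=2-2g+\tfrac12(m-k)\ge1 .
\end{equation}
In particular each monomial in $r,t$ occurs for only finitely many $g$. We put $z_g(r,t)=\partial_r^2e_g(r,t)$, and we write $e_g(t)$ and $z_g(t)$ for the values at $r=0$.

These are the functions studied by Ercolani and Pierce \cite{EP}, whose $t_1$ and $t_3$ are our $r$ and $t$. They introduce the $e_g$ through the large $N$ expansion of a contour integral. The existence of that expansion, and the identification of its coefficients with the series (\ref{wick}), are results of \cite{EM,BD} that they take as given. We work with the series directly and obtain their convergence along the way.

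The main result of \cite{EP} is Theorem 5.1 of that paper. It expresses $e_g(t)$ by two integrals of a {\it driver} $H_g$, which is built from $z_0,\dots,z_g$ and $e_0,\dots,e_{g-1}$. It concludes that $e_g$ is an {\it iterated integral of rational functions} (iir), provided that $z_0,\dots,z_g$ are. The iir functions form the smallest class that contains the rational functions of $z_0=z_0(t)$ and is closed under sums, products and integration in $z_0$. In low genus the outcome is
\begin{equation}\label{egs}
\begin{aligned}
e_0(t)&=\frac12\log z_0+\frac{(z_0-1)(z_0^2-6z_0-3)}{12(z_0+1)},\\
e_1(t)&=-\frac1{24}\log\frac{3-z_0^2}{2},\\
e_2(t)&=\frac{(z_0^2-1)^3(4z_0^4-93z_0^2-261)}{960\,(z_0^2-3)^5},
\end{aligned}
\end{equation}
where
\begin{equation}\label{cubic}
z_0^2-72t^2z_0^3=1,\qquad z_0(0)=1 .
\end{equation}
Theorem \ref{main} below contains all of these statements, with no assumption on the $z_g$. It also shows that for $g\ge2$ the function $e_g$ is a polynomial in $(3-z_0^2)^{-1}$.

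\bigskip

Several derivations are already available, and the planar case goes back to \cite{BIPZ}. In \cite{EP} the $z_g$ come from the continuum limit of two coupled difference equations. Constants of integration are fixed by counting small maps, the formula for $e_2$ is stated without its computation, and rationality for all $g\ge 2$ is left as a conjecture. The continuum hierarchies are developed there for every odd valence; we bypass them and treat only the cubic weight, which is the setting of the theorem. Rationality has been proved by Eynard \cite{Ey} with the topological recursion (see the account in \cite[\S3]{GXYZ}), and by Ercolani and Waters \cite{EW} with a symbol calculus for general valence.

The most direct treatment of all genera that we know is that of Garcia-Failde, Xu, Yang and Zagier \cite{GXYZ}. They expand the two string equations in the lattice variable and then invert a second difference. This produces an inverse hyperbolic tangent, which a second identity excludes, and two constants, which are removed using the Dubrovin--Zhang jet representation of the free energy. They also obtain a finer normal form for $e_g$, which we do not address.

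Our proof of the closed forms and of rationality stays at the single lattice site $n=N$ and differentiates in $r$. Its ingredients are known. Trading the cubic coupling for the linear one is the device of Bleher and Dea\~no \cite{BD}. Our scalar equation is the $\sigma$-form of Painlev\'e II, whose relation to the cubic model is described in \cite{BBDY}. Iwaki and Marchal \cite{IM} computed the first terms of its formal solution and identified the whole expansion with the invariants of the topological recursion. Differential equations for triangulations were derived from the KP hierarchy in \cite{KKN,GJ}, and Kazarian and Zograf \cite{KZ} obtained polynomial recursions for general maps and hypermaps by a change of variable.

What we add is the form (\ref{rec}) of the scalar equation. Its right side involves only lower genera, so there is no system to solve. It also displays the factor $1+v$ that excludes logarithms for $g\ge2$. We derive the equation in full. The only results we quote are (\ref{wick}) and the Hankel determinant formula (\ref{hankel}).

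\bigskip

The paper is arranged as follows. Section \ref{sec:2} obtains the scalar equation from orthogonal polynomials. Section \ref{sec:3} reduces it to a recursion in one variable. Section \ref{sec:4} states and proves the theorem and works out the cases $g=0,1,2$.

\section{Orthogonal Polynomials and a Scalar Equation}\label{sec:2}

Put $\ep=1/N$ and $F_n=\log\tau^2_{n,N}$. For a polynomial $\phi(\lambda)$ with coefficients in $\mathbb R[[r,t]]$, let
\[
\ip{\phi}=\int_{\mathbb R}\phi(\lambda)e^{-NV(\lambda)}\,d\lambda ,
\]
again computed term by term in $r$ and $t$. The reduction to eigenvalues and Heine's formula \cite{De}, applied to each coefficient, give
\begin{equation}\label{hankel}
\tau^2_{n,N}=\frac{D_n(r,t)}{D_n(0,0)},\qquad D_n=\det\big(\ip{\lambda^{i+j}}\big)_{0\le i,j<n},\qquad D_0=1 .
\end{equation}
Since $D_n(0,0)>0$, every $D_n$ is invertible in $\mathbb R[[r,t]]$. Hence monic orthogonal polynomials $\pi_n=\lambda^n-\sigma_n\lambda^{n-1}+\cdots$ exist in all degrees, and $h_n=\ip{\pi_n^2}=D_{n+1}/D_n$. They satisfy the usual recurrence
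\begin{equation}\label{three}
\lambda\pi_n=\pi_{n+1}+a_n\pi_n+\beta_n\pi_{n-1},\qquad a_n=\sigma_{n+1}-\sigma_n,\qquad \beta_n=h_n/h_{n-1},
\end{equation}
with $\sigma_0=0$.

\subsection{The String and Toda Relations}

The following relations are standard.

\begin{lem}\label{lem:string}
For $n\ge1$,
\begin{align}
0&=r+a_n+3t(a_n^2+\beta_n+\beta_{n+1}),\label{s1}\\
n\ep&=\beta_n\big(1+3t(a_n+a_{n-1})\big),\label{s2}\\
\ep(\sigma_n-na_n)&=3t\beta_n\beta_{n+1},\label{s3}
\end{align}
and
\begin{equation}\label{toda}
\ep\,\partial_rF_n=-\sigma_n,\qquad \ep\,\partial_r\log\beta_n=a_{n-1}-a_n,\qquad \ep^2\partial_r^2F_n=\beta_n .
\end{equation}
\end{lem}

\begin{proof}
Integration by parts gives $\ep\ip{\partial_\lambda\phi}=\ip{(r+\lambda+3t\lambda^2)\phi}$. Take $\phi=\pi_n^2$, $\pi_n\pi_{n-1}$ and $\pi_{n+1}\pi_{n-1}$ in turn, and evaluate the right side by (\ref{three}). This gives (\ref{s1})--(\ref{s3}). For the last one we use
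\[
\partial_\lambda\pi_{n+1}=(n+1)\pi_n+(\sigma_n-na_n)\pi_{n-1}+\cdots,
\]
which follows by comparing the two leading coefficients.

Next, $\partial_r\pi_n=-(\partial_r\sigma_n)\pi_{n-1}+\cdots$ has degree less than $n$. Differentiating $\ip{\pi_n^2}=h_n$ and $\ip{\pi_n\pi_{n-1}}=0$ in $r$ therefore gives $\ep\,\partial_r\log h_n=-a_n$ and $\ep\,\partial_r\sigma_n=-\beta_n$. Since $D_n=h_0\cdots h_{n-1}$ and $\sigma_n=a_0+\dots+a_{n-1}$, we obtain (\ref{toda}).
\end{proof}

\subsection{Eliminating the Recurrence Coefficients}

Set
\[
e=\sum_{g\ge0}\ep^{2g}e_g(r,t),\qquad z=\partial_r^2e=\sum_{g\ge0}\ep^{2g}z_g(r,t).
\]
These are series in $r,t$ whose coefficients are polynomials in $\ep$. At $\ep=1/N$ they equal $\ep^2F_N$ and $\beta_N$, and by (\ref{s2}) the constant term of $z$ is $1$. An identity between such series that holds at $\ep=1/N$ for all $N$ holds identically in $\ep$, so we may compare powers of $\ep$.

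From now on {\it a prime denotes the derivation $6t\,\partial_r$}, and
\begin{equation}\label{not}
\alpha=72t^2,\qquad y=1-12rt,\qquad\text{so that}\qquad y'=-\alpha,\qquad e''=\tfrac12\alpha z .
\end{equation}

\begin{prop}\label{prop:scalar}
The free energy satisfies
\begin{equation}\label{scalar}
e'=W(z)+\ep^2\frac{(z')^2}{8z},\qquad\text{where}\quad W(z)=1-\frac1{2z}-\frac{yz}2+\frac{\alpha z^2}4 .
\end{equation}
\end{prop}

\begin{proof}
In (\ref{s3}), substitute $n\ep$ from (\ref{s2}) and $3t\beta_{n+1}$ from (\ref{s1}). The result is
\[
\ep\sigma_n=\beta_n(3t\,a_na_{n-1}-3t\beta_n-r).
\]
Now take $n=N$. By (\ref{toda}) we have $e'=-6t\ep\sigma_N$, and so
\[
e'=-18t^2a_Na_{N-1}\,z+\tfrac14\alpha z^2+\tfrac12(1-y)z .
\]
By (\ref{s2}) and (\ref{toda}),
\[
3t(a_N+a_{N-1})=\frac1z-1,\qquad 3t(a_N-a_{N-1})=-\frac{\ep z'}{2z}.
\]
The difference of the squares of these two expressions is $36t^2a_Na_{N-1}$. Inserting it gives (\ref{scalar}).
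\end{proof}

\section{Reduction to One Variable}\label{sec:3}

\subsection{Leading Order}

Write $\zeta=z_0(r,t)$, and reserve the letter $z_0$ for its value at $r=0$.

\begin{lem}\label{lem:planar}
We have $e_0'=W(\zeta)$ and $y=\zeta^{-2}+\alpha\zeta$. In particular (\ref{cubic}) holds.
\end{lem}

\begin{proof}
The first identity is (\ref{scalar}) at $\ep=0$. Differentiating it and using (\ref{not}) gives
\[
\tfrac12\alpha\zeta=\tfrac12\alpha\zeta+\tfrac12(\zeta^{-2}-y+\alpha\zeta)\,\zeta'.
\]
The tree with three leaves contributes a term $r^3t$ to $e_0$, so $\zeta'\ne0$. We may cancel this factor because $\QQ[[r,t]]$ is an integral domain.
\end{proof}

Introduce
\begin{equation}
q=\alpha\zeta^3=y\zeta^2-1,\qquad v=\frac q{2-q},\qquad \delta=3v(1+v)\frac d{dv}.
\end{equation}
Then $q=2v/(1+v)$ and $q\,dv/dq=v(1+v)$. At $r=0$,
\begin{equation}\label{v0}
v=\frac{z_0^2-1}{3-z_0^2}=36t^2+5184t^4+\cdots,\qquad 1+v=\frac2{3-z_0^2}.
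\end{equation}
Differentiating $y=\zeta^{-2}+\alpha\zeta$ gives $-\alpha=(q-2)\zeta^{-3}\zeta'$, that is, $\zeta'=v$. Hence $q'=3qv/\zeta$, and for every power series $A$ and integer $k$,
\begin{equation}\label{chain}
\big(\zeta^kA(v)\big)'=\zeta^{k-1}\,v\,(\delta+k)A .
\end{equation}

\subsection{Self-Similarity}

The next lemma combines the two lowest Virasoro constraints, which express translation and dilation of $M$.

\begin{lem}\label{lem:similar}
Let $L=(1-3rt)\partial_r-9t^2\partial_t$. Then $Le_0=r+3t$. For each $g\ge1$ there is a unique series $E_g\in v\,\QQ[[v]]$ with $e_g(r,t)=E_g(v)$.
\end{lem}

\begin{proof}
The vector field $M\mapsto I-3tM$ on the $N\times N$ Hermitian matrices has divergence $-3tN^2$, and
\[
(1-3t\lambda)\,\partial_\lambda V=r+(1-3rt)\lambda-9t^2\lambda^3 .
\]
Integrating $e^{-N\Tr V(M)}$ by parts along this field gives $(-3tN^2-rN^2+L)\tau^2_{N,N}=0$. Thus $Le=r+3t$, which means that $Le_0=r+3t$ and that $Le_g=0$ for $g\ge1$.

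Since $Ly=-12ty$ and $L\alpha=-18t\alpha$, the derivation $L$ kills $\alpha^2/y^3=q^2/(1+q)^3$. By the chain rule it kills $q$, and hence $v$. For $g\ge1$ the series $e_g(0,t)$ is even and has no constant term. So by (\ref{v0}) there is a unique $E_g\in v\,\QQ[[v]]$ such that $e_g-E_g(v)$ vanishes at $r=0$. This difference is killed by $L$. If it were nonzero, its lowest term $\psi(t)r^k$ in $r$ would have $k\ge1$, and its image under $L$ would begin with $k\psi(t)r^{k-1}\neq0$. So it is zero.
\end{proof}

\subsection{The Recursion for Higher Genus}

Define
\begin{equation}\label{PQf}
P=\sum_{g\ge1}\ep^{2g}P_g,\qquad P_g=3v^2(1+v)\frac{dE_g}{dv},\qquad Q=(\delta-1)P,\qquad f=1+(1+v)Q,
\end{equation}
and let $Q_g$ and $f_g$ be the coefficients of $\ep^{2g}$ in $Q$ and $f$.

\begin{prop}\label{prop:rec}
We have $z=\zeta f$ and
\begin{equation}\label{rec}
8P=\ep^2v^2(f+\delta f)^2-4(1+v)\big(2PQ+Q^2-v(1+v)Q^3\big).
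\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:similar} and (\ref{chain}),
\[
(e-e_0)'=P/\zeta,\qquad \tfrac12\alpha(z-\zeta)=(e-e_0)''=vQ/\zeta^2 .
\]
As $2v=(1+v)\alpha\zeta^3$, the second equation says that $z=\zeta f$. Hence $z'=v(f+\delta f)$. Using $y\zeta^2=1+q$ we find
\[
\zeta\big(W(\zeta f)-W(\zeta)\big)=\frac{f-1}{2f}-\frac{(1+q)(f-1)}2+\frac{q(f^2-1)}4=\frac{(f-1)^2(qf-2)}{4f}.
\]
Subtract $e_0'=W(\zeta)$ from (\ref{scalar}) and multiply by $8\zeta f$. This gives
\[
8fP=\ep^2v^2(f+\delta f)^2+2(f-1)^2(qf-2).
\]
Substituting $f=1+(1+v)Q$ and $q=2v/(1+v)$ yields (\ref{rec}).
\end{proof}

\begin{rem}
Since $P$ and $Q$ are $O(\ep^2)$, the coefficient of $\ep^{2g}$ on the right of (\ref{rec}) involves only $P_1,\dots,P_{g-1}$. The reason is that $\zeta$ is a critical point of $W$, so $z_g$ drops out of (\ref{scalar}) at order $\ep^{2g}$.
\end{rem}

\section{Closed Forms for $e_g$}\label{sec:4}

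In this section all functions are evaluated at $r=0$. The drivers of \cite{EP} are
\begin{equation}\label{driver}
H_g(t)=[\ep^{2g}]\log\sum_{j\ge0}\ep^{2j}z_j(t)-\sum_{j=0}^{g-1}\frac{2}{(2g-2j+2)!}\,
\partial_x^{2g-2j+2}\Big(x^{2-2j}e_j(x^{1/2}t)\Big)\Big|_{x=1},
\end{equation}
where $[\ep^{2g}]$ extracts a coefficient. Thus $H_g$ depends only on the $z_j$ with $j\le g$ and the $e_j$ with $j<g$.

\begin{thm}\label{main}
The series $e_g(t)$ and $z_g(t)$ converge for $|t|<3^{1/4}/18$, and $z_0$ satisfies (\ref{cubic}). Moreover:
\begin{enumerate}[(a)]
\item The functions $e_0,e_1,e_2$ are given by (\ref{egs}).
\item For every $g$, the ratio $z_g/z_0$ is a polynomial in $(3-z_0^2)^{-1}$ over $\QQ$. For $g\ge2$ there are rational numbers $c_{g,k}$ such that
\[
e_g(t)=c_{g,0}+\sum_{k=g-1}^{5g-5}\frac{c_{g,k}}{(3-z_0^2)^k}.
\]
Consequently all the $z_g$ and $e_g$ are iir.
\item For every $g\ge0$,
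\begin{equation}\label{integral}
e_g(t)=2t^{4g-2}\int_0^tu^{1-4g}H_g(u)\,du-2t^{4g-4}\int_0^tu^{3-4g}H_g(u)\,du+C_1t^{4g-2}+C_2t^{4g-4}.
\end{equation}
Both integrals converge and $C_2=0$. The constant $C_1$ is the coefficient of $t^{4g-2}$ in $e_g$. It equals $0$ for $g=0$ and $36^{2g-1}[v^{2g-1}]E_g$ for $g\ge1$.
\end{enumerate}
\end{thm}

Equation (\ref{integral}) is the formula of \cite[Theorem 5.1]{EP} with the exponents $(\gamma_1,\gamma_2)=(1-4g,1)$. The other choice allowed there, $(3-4g,-3)$, gives the same expression with $C_1$ and $C_2$ exchanged.

\begin{proof}
Equation (\ref{cubic}) is part of Lemma \ref{lem:planar}. Part (a) is computed in the three examples below, which rely only on Section \ref{sec:3}.

(b) Let $\mathcal S[i,j]$ be the span over $\QQ$ of the powers $(1+v)^k$ with $i\le k\le j$. Under multiplication the lower indices add, and so do the upper ones. Both $\delta$ and multiplication by $v$ map $\mathcal S[i,j]$ into $\mathcal S[i,j+1]$. We claim that
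\[
P_g\in\mathcal S[g-1,5g-3]\qquad(g\ge1).
\]
Assume this in all genera $j$ with $1\le j<g$. For these $j$,
\[
Q_j\in\mathcal S[j-1,5j-2],\qquad f_j\in\mathcal S[j,5j-1],\qquad v(f_j+\delta f_j)\in\mathcal S[j,5j+1].
\]
The last inclusion also holds for $j=0$, since $f_0=1$. It follows that the coefficient of $\ep^{2g}$ in each of
\[
\ep^2v^2(f+\delta f)^2,\qquad (1+v)PQ,\qquad (1+v)Q^2,\qquad v(1+v)^2Q^3
\]
lies in $\mathcal S[g-1,5g-3]$. By (\ref{rec}) so does $P_g$, and the claim is proved.

In particular $z_g/z_0=f_g$ is a polynomial in $1+v=2/(3-z_0^2)$. By (\ref{PQf}) the polynomial $P_g$ is also divisible by $v^2$. For $g\ge2$ we conclude that
\[
\frac{dE_g}{dv}=\frac{P_g}{3v^2(1+v)}\in\mathcal S[g-2,5g-6].
\]
Integrating gives the stated form of $e_g$. The remaining functions $e_0$ and $e_1$ are iir by (a).

For convergence, note that $\xi=1/z_0$ solves $\xi-\xi^3=\alpha$, with $\xi=1$ at $\alpha=0$. The critical values of this cubic are $\pm2/\sqrt{27}$. So $\xi$ is analytic for $|\alpha|<2/\sqrt{27}$, and there it avoids the values $0$, $-1$ and $\pm1/\sqrt3$. By (a) and (b), all $e_g$ and $z_g$ are analytic on the corresponding disc $|t|<3^{1/4}/18$.

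(c) As in \cite{EP}, we start from the second difference of the free energy. We have $\beta_N=D_{N+1}D_{N-1}/D_N^2$, and $\beta_N=1$ at $r=t=0$. So (\ref{hankel}) and (\ref{wick}) give
\[
\log z=F_{N+1}-2F_N+F_{N-1}=\Phi(1+\ep)-2\Phi(1)+\Phi(1-\ep),
\]
where $\Phi(x)=\sum_j\ep^{2j-2}x^{2-2j}e_j(x^{1/2}t)$. By (\ref{faces}) the exponent of $x$ counts faces, so each power of $t$ in $\Phi$ is multiplied by a polynomial in $x$. Taylor's formula is therefore exact, and the coefficient of $\ep^{2g}$ gives
\[
H_g(t)=\partial_x^2\big(x^{2-2g}e_g(x^{1/2}t)\big)\big|_{x=1}.
\]
Sorting the maps by their number of faces, we may thus write
\[
e_g(t)=\sum_{p\ge1}d_p\,t^{2p+4g-4},\qquad H_g(t)=\sum_{p\ge2}p(p-1)\,d_p\,t^{2p+4g-4}.
\]
Hence $H_g=O(t^{4g})$, and both integrals converge. For $p\ge2$ the two integral terms in (\ref{integral}) contribute $p\,d_p$ and $-(p-1)d_p$ to the coefficient of $t^{2p+4g-4}$. This proves (\ref{integral}) with $C_1=d_1$ and $C_2=0$. For $g=0$ we have $d_1=0$, because $e_0$ is a power series. For $g\ge1$ the value of $d_1$ follows from $E_g(v)=d_1t^{4g-2}+\cdots$ and (\ref{v0}).
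\end{proof}

\subsection{Example: Genus Zero}

At $r=0$ we have $y=1$ and $\alpha=(z_0^2-1)/z_0^3$. Lemma \ref{lem:similar} gives $\partial_re_0=3t+9t^2\,de_0/dt$. The identity $e_0'=W(\zeta)$ therefore reads
\[
\frac\alpha4+\frac{3\alpha^2}2\,\frac{de_0}{d\alpha}=\frac{(z_0-1)(3-z_0)}{4z_0},
\qquad\text{or}\qquad
\alpha\frac{de_0}{d\alpha}=-\frac{(z_0-1)(z_0^2-2z_0-1)}{6(z_0+1)}.
\]
Multiplying by $d\log\alpha/dz_0=(3-z_0^2)/\big(z_0(z_0^2-1)\big)$, we get
\[
\frac{de_0}{dz_0}=\frac{(z_0^2-3)(z_0^2-2z_0-1)}{6z_0(z_0+1)^2}=\frac1{2z_0}+\frac{z_0-4}6+\frac2{3(z_0+1)^2}.
\]
Since $e_0$ vanishes at $z_0=1$,
\[
e_0=\frac12\log z_0+\frac1{12}\Big(z_0^2-8z_0+11-\frac8{z_0+1}\Big).
\]
This is the first line of (\ref{egs}).

\subsection{Example: Genus One}

The coefficient of $\ep^2$ in (\ref{rec}) is $8P_1=v^2$. Hence $dE_1/dv=1/\big(24(1+v)\big)$ and
\[
E_1=\tfrac1{24}\log(1+v).
\]
By (\ref{v0}) this is the second line of (\ref{egs}). We also find $Q_1=v^2(5+6v)/8$, and so
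\[
z_1=z_0(1+v)Q_1=\frac{z_0(z_0^2-1)^2(z_0^2+9)}{4(z_0^2-3)^4},
\]
in agreement with \cite{EP}.

\subsection{Example: Genus Two}

From $f_1=(1+v)Q_1$ we get $f_1+\delta f_1=v^2(1+v)(35+105v+72v^2)/8$. The coefficient of $\ep^4$ in (\ref{rec}) is then
\begin{align*}
8P_2&=2v^2(f_1+\delta f_1)-4(1+v)Q_1(2P_1+Q_1)\\
&=\frac{v^4(1+v)}{16}\Big(4(35+105v+72v^2)-(5+6v)(7+6v)\Big)\\
&=\frac{3v^4(1+v)}{16}\,(35+116v+84v^2).
\end{align*}
Thus $dE_2/dv=v^2(35+116v+84v^2)/128$, and
\[
E_2=\frac{v^3(175+435v+252v^2)}{1920}.
\]
By (\ref{v0}) we have $(3-z_0^2)^2(175+435v+252v^2)=-2(4z_0^4-93z_0^2-261)$. This gives the third line of (\ref{egs}) and completes the proof of Theorem \ref{main}.

\begin{rem}
As a check, inserting (\ref{v0}) into $E_1$ and $E_2$ gives
\[
e_1=\tfrac32t^2+189t^4+\cdots,\qquad e_2=\tfrac{8505}2t^6+2217618\,t^8+\cdots,
\]
which match the expansions in \cite{BD}. The leading coefficients are the constants $C_1$ of (\ref{integral}). In \cite{EP} the value $3/2$ is supplied by a count of maps; here it is an output of the recursion.
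\end{rem}

\end{document}
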